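\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={16.5cm,24cm}]{geometry}
\usepackage{enumerate,stmaryrd,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\jp}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

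\title{Homogenization of the two-phase compressible Navier--Stokes equations with distinct viscosity coefficients in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the averaged equations for a fine mixture of two viscous compressible fluids in two and three space dimensions. The interfaces move with the flow, the initial microstructure is locally periodic with period $\e$ and has arbitrary smooth shape, and neither the data nor the viscosity contrast is small. We prove that the solutions exist on a time interval independent of $\e$, and that they converge at rate $\e$ to the solution of a two-scale system.

The main step is a Lipschitz estimate for the velocity that is uniform in $\e$. Once the fast variable is treated as independent, every macroscopic derivative is tangential to the interfaces. Tangential regularity and the regularity of the traction then control the whole velocity gradient.

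As an application, we obtain a closed model of Baer--Nunziato type for layered mixtures. We also show that the volume fractions, phase densities and velocity determine the averaged motion for all microstructures if and only if the two shear viscosities are the same constant.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the macroscopic motion of a fine mixture of two immiscible compressible fluids, such as a dense emulsion or a stack of thin layers. On the torus $\T^d=\R^d/\mathbb Z^d$, $d\in\{2,3\}$, and without surface tension, the mixture obeys
\begin{equation}\label{NS}
\begin{cases}
\p_t\chi+u\cdot\nabla\chi=0,\qquad \p_t\rho+\dv(\rho u)=0,\\
\p_t(\rho u)+\dv(\rho u\otimes u)=\dv\sigma,\\
\sigma=\chi\,\sigma_+(\rho,\nabla u)+(1-\chi)\,\sigma_-(\rho,\nabla u).
\end{cases}
\end{equation}
Here $\chi\in\{0,1\}$ is the indicator function of the fluid $+$, $\rho>0$ is the density and $u$ is the velocity. The stress laws are
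\[
\sigma_\pm(\rho,L)=\mu_\pm(\rho)(L+L^T)+\bigl(\lambda_\pm(\rho)\tr L-P_\pm(\rho)\bigr)I,
\]
and throughout the paper
\begin{equation}\label{laws}
\mu_\pm,\lambda_\pm,P_\pm\in C^\infty((0,\infty)),\qquad \mu_\pm>0,\qquad 2\mu_\pm+d\lambda_\pm\ge0 .
\end{equation}
We write $\nu_\pm=2\mu_\pm+\lambda_\pm>0$. The equations hold in the sense of distributions, so they include the continuity of the traction across the interfaces.

Suppose that the fluids are initially mixed at a scale $\e\ll1$. We want to know which equations govern the limit $\e\to0$. In applications one uses averaged models, such as that of Baer and Nunziato \cite{BN}, whose unknowns include the volume fractions $\alpha_\pm$ and the phase densities $\rho_\pm$. Their closure laws are usually postulated; see \cite{DP}.

\subsection{Averaging of the viscous stress tensor}

The difficulty lies in $\sigma$, where oscillating viscosities multiply an oscillating velocity gradient. We recall the cases that have been treated.

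\medskip
\noindent\textbf{One-dimensional case.}
If $d=1$, then $\p_x\sigma=\rho(\p_tu+u\p_xu)$. The stress therefore does not oscillate, and $\p_xu$ can be expressed through it. This is the basis of the work of Serre \cite{Se}, E \cite{E}, and Amosov and Zlotnik \cite{AZ}. Bresch and Hillairet \cite{BH19} treated density-dependent viscosities and derived the relaxation law
\begin{equation}\label{1D}
\p_t\alpha_++u\p_x\alpha_+=\frac{\alpha_+\alpha_-}{\alpha_-\nu_++\alpha_+\nu_-}\bigl(P_+-P_--(\nu_+-\nu_-)\p_xu\bigr).
\end{equation}
Distinct pressure laws are considered in \cite{BBL}, and bubbly flows in \cite{HMS}. See also \cite{Tz} for kinetic formulations and explicit oscillating solutions.

\medskip
\noindent\textbf{Common viscosity case.}
If $d\ge2$ and both fluids have the same constant viscosities, the effective flux $\nu\dv u-P$ takes over the role of the one-dimensional stress. Averaged models were derived in this way by Hillairet \cite{Hi}, Bresch and Huang \cite{BHu}, and Bresch and Hillairet \cite{BH15}. When the shear viscosity jumps, $\dv\dv\sigma$ is no longer the Laplacian of a local quantity, and the argument breaks down.

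\medskip
\noindent\textbf{Fixed configuration case.}
For a given smooth interface, local solvability of the two-phase problem goes back to Tani \cite{Ta}. Zodji \cite{Z1,Z2} constructed global solutions under smallness conditions that include the variation of the shear viscosity. The estimates in these works depend on the geometry of the interface, and they degenerate when its curvature is of order $1/\e$. Linear problems with a frozen microstructure can be homogenized by classical methods; see \cite{BLP,FS}.

\medskip
To our knowledge, no averaged model has been derived from \eqref{NS} in dimension $d\ge2$ when the shear viscosities differ. We give such a derivation for locally periodic microstructures, locally in time.

Our starting point is an idea of Liao and Zimmermann \cite{LZ}, who studied planar incompressible flows with a transported viscosity. They showed that a large jump of the viscosity does not prevent a Lipschitz estimate. One first bounds the derivatives tangential to the interface. One then uses the traction on the interface as a ``good unknown'', which is more regular than $\nabla u$, and recovers the normal derivative from it algebraically. The use of tangential regularity in fluid mechanics is due to Chemin \cite{Ch}.

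\subsubsection{Assumptions on the initial data}

Let $\T^d$ be the disjoint union of two nonempty open sets $Y_+,Y_-$ and their common boundary $\Gamma$, a smooth closed embedded hypersurface. None of these sets needs to be connected. We identify them with periodic subsets of $\R^d$, and we write $1_\pm$ for the indicator function of $Y_\pm$.

The shape of the microstructure may vary from place to place. Let $X_0(y)$ and $W_0(y,\theta)$ be smooth $\R^d$-valued maps such that $X_0-\mathrm{id}$ is periodic, $W_0$ is periodic in both variables, and
\begin{equation}\label{det}
\det(\nabla X_0+\nabla_\theta W_0)>0 .
\end{equation}
For small $\e$ with $1/\e\in\mathbb N$, the map
\[
X_0^\e(y)=X_0(y)+\e W_0(y,y/\e)
\]
is a local diffeomorphism of $\T^d$ homotopic to the identity, and hence a diffeomorphism. Given $u_0\in C^\infty(\T^d;\R^d)$ and positive $\rho_{0,\pm}\in C^\infty(\T^d)$, we prescribe
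\begin{equation}\label{data}
\chi_0^\e(X_0^\e(y))=1_+(y/\e),\qquad
\rho_0^\e=\chi_0^\e\rho_{0,+}+(1-\chi_0^\e)\rho_{0,-},\qquad u_0^\e=u_0 .
\end{equation}
The velocity $u_0$ is not assumed to satisfy any compatibility condition on the interfaces.

\subsubsection{The two-scale system}

Let $\av{\cdot}$ denote the mean over $\theta\in\T^d$, and put
\[
m_0(y,\theta)=\rho_{0,\pm}(X_0(y))\det(\nabla X_0+\nabla_\theta W_0)\quad\text{for }\theta\in Y_\pm .
\]
The unknowns of the limit problem are a macroscopic flow $X(t,y)$, with $X-\mathrm{id}$ periodic, and a periodic cell displacement $W(t,y,\theta)$. With
\[
F=\nabla X+\nabla_\theta W,\qquad J=\det F,\qquad L=\p_tF\,F^{-1},\qquad
\sigma=\sigma_\pm(m_0/J,L)\ \text{ for }\theta\in Y_\pm,
\]
they solve
\begin{equation}\label{TS}
\begin{cases}
\av{m_0}\,\p_t^2X=\dv_y\av{\sigma\cof F},\\
\dv_\theta(\sigma\cof F)=0,\qquad \av{\p_tW}=0,\\
(X,\p_tX,W)|_{t=0}=(X_0,u_0\circ X_0,W_0).
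\end{cases}
\end{equation}
Thus each material point carries a periodic cell, in which the two fluids perform an inertia-free flow driven by the macroscopic velocity gradient. The Eulerian averages are defined by
\begin{equation}\label{averages}
u\circ X=\p_tX,\qquad \alpha_\pm\circ X=\frac{\av{1_\pm J}}{\av J},\qquad
\rho_\pm\circ X=\frac{\av{1_\pm m_0}}{\av{1_\pm J}},\qquad
\bar\sigma\circ X=\frac{\av{J\sigma}}{\av J}.
\end{equation}

\subsection{Main results}

\begin{theorem}[Uniform existence and homogenization]\label{main}
Let $d\in\{2,3\}$ and assume \eqref{laws}, \eqref{det} and \eqref{data}. There are $T,\e_0,C>0$ such that the following holds for all $\e\le\e_0$ with $1/\e\in\mathbb N$.
\begin{enumerate}[(i)]
\item The problem \eqref{NS}, \eqref{data} has a solution $(\chi^\e,\rho^\e,u^\e)$ on $[0,T]$ with $C^{-1}\le\rho^\e\le C$ and
\begin{equation}\label{Lip}
\|u^\e\|_{L^\infty_TH^1}+\int_0^T\bigl(\|\nabla u^\e\|_{L^\infty}+t\|\nabla u^\e\|_{L^\infty}^2\bigr)\,dt\le C .
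\end{equation}
It is unique among solutions with bounded density, $u\in L^\infty_TL^2\cap L^2_TH^1$ and $\nabla u\in L^1_TL^\infty$.

\item The system \eqref{TS} has a unique solution on $[0,T]$ such that $\p_tX$, $F$, $\p_tF$ and $1/J$ are bounded. The maps $X(t,\cdot)$ are diffeomorphisms, and with $\bar\rho=\alpha_+\rho_++\alpha_-\rho_-$,
\begin{equation}\label{balance}
\p_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\qquad
\p_t(\bar\rho u)+\dv(\bar\rho u\otimes u)=\dv\bar\sigma .
\end{equation}

\item Let $X^\e$ be the flow of $u^\e$ with $X^\e(0)=X^\e_0$, and let $F^\sharp(t,y)=F(t,y,y/\e)$. Then
\begin{equation}\label{rate}
\|u^\e-u\|_{L^\infty_TL^2}+\|\nabla X^\e-F^\sharp\|_{L^\infty_TL^2}+\|\p_t(\nabla X^\e-F^\sharp)\|_{L^2_TL^2}\le C\e .
\end{equation}
Moreover, with $\chi^\e_+=\chi^\e$ and $\chi^\e_-=1-\chi^\e$, for all $t\in[0,T]$ and $\varphi\in W^{1,\infty}(\T^d)$,
\begin{equation}\label{weakrate}
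\Bigl|\int(\chi^\e_\pm-\alpha_\pm)\varphi\,dx\Bigr|+\Bigl|\int(\chi^\e_\pm\rho^\e-\alpha_\pm\rho_\pm)\varphi\,dx\Bigr|\le C\e\|\varphi\|_{W^{1,\infty}} .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item (Size of the data.) There is no smallness condition on the viscosity contrast, the volume fractions or the velocity. The pressure laws need not be monotone. Taking the same laws in both phases covers a single fluid with density-dependent viscosity and oscillating density, which is the setting of \cite{BH19}.
\item (Deformation of the interfaces.) In general the drops change their shape by an amount independent of $\e$ during $[0,T]$. The second term in \eqref{rate} describes this change.
\item (Limitations.) The result is local in time. We do not treat vacuum, surface tension or random microstructures.
\end{enumerate}
\end{remark}

We next determine when \eqref{TS} reduces to equations in $(t,x)$ alone. From now on the coefficients $\mu_\pm,\lambda_\pm,\nu_\pm,P_\pm$ in the averaged equations are evaluated at $\rho_\pm$. We write $\jp f=f_+-f_-$ and $Su=\nabla u+\nabla u^T$. For a unit vector $n$ we set
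\begin{equation}\label{qb}
q=\frac{\jp P-\jp\lambda\dv u-2\jp\mu\,n\cdot(\nabla u)n}{\alpha_-\nu_++\alpha_+\nu_-},\qquad
b=q\,n-\frac{\jp\mu\,(I-n\otimes n)(Su)n}{\alpha_-\mu_++\alpha_+\mu_-}.
\end{equation}

\begin{corollary}[Closure of the averaged equations]\label{closure}
Let $(\alpha_\pm,\rho_\pm,u,\bar\sigma)$ be the limit in Theorem \ref{main}.
\begin{enumerate}
\item (Layered mixtures.) Suppose that $1_+$ and $W_0$ depend on $\theta$ only through one coordinate $\theta_j$. Define the unit normal $n$ to the layers by $n\circ X=(\nabla X)^{-T}e_j/|(\nabla X)^{-T}e_j|$. Then \eqref{balance} is closed by
\begin{align}
&\p_t\alpha_++u\cdot\nabla\alpha_+=\alpha_+\alpha_-\,q,\label{relax}\\
&\bar\sigma=\sum_\pm\alpha_\pm\sigma_\pm(\rho_\pm,\nabla u)+\alpha_+\alpha_-\bigl(\jp\mu(b\otimes n+n\otimes b)+\jp\lambda\,q\,I\bigr),\label{stress}\\
&\p_tn+u\cdot\nabla n=-(I-n\otimes n)(\nabla u)^Tn .\label{normal}
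\end{align}
In addition,
\begin{equation}\label{density}
\|\rho^\e-\chi^\e_+\rho_+-\chi^\e_-\rho_-\|_{L^\infty_TL^2}\le C\e .
\end{equation}

\item (Equal shear viscosities.) Suppose that $\mu_+$ and $\mu_-$ are the same constant. Then \eqref{relax}, \eqref{stress} and \eqref{density} hold for every microstructure. In this case $\jp\mu=0$, so $n$ drops out of these formulas.

\item (Failure of a universal closure.) Suppose that $\mu_+$ and $\mu_-$ are not the same constant. Then there are two families of data \eqref{data} whose limits $(\alpha_\pm,\rho_\pm,u)$ agree at $t=0$ and differ at all small positive times.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[(i)]
\item (Comparison with one dimension.) For a flow along $n$ that depends only on $x\cdot n$, the law \eqref{relax} is \eqref{1D}. In general it contains the normal strain rate $n\cdot(\nabla u)n$. Hence a volume-preserving straining motion changes the volume fractions, even when the two pressures are equal.
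\item (Anisotropy.) The effective viscosity in \eqref{stress} for shear across the layers is the harmonic mean of $\mu_\pm$, as in Backus' formulas for elastic laminates \cite{Ba}. The algebra behind the second statement is that of Hill \cite{Hill} for elastic composites with equal shear moduli.
\item (Admissible data.) With $X_0=\mathrm{id}$ and $W_0=\psi(y,\theta_j)e_j$, one obtains layered data with any smooth initial volume fraction taking values in $(0,1)$.
\end{enumerate}
\end{remark}

\subsection{Proof ideas for the uniform estimates}

In Lagrangian coordinates the interfaces are fixed, but the coefficients depend on the deformation gradient. We therefore have to bound this gradient in an algebra of bounded functions, uniformly in $\e$. A vector field tangent to the drops has gradient of size $1/\e$, so the estimate of \cite{LZ} cannot be used as it stands.

We instead look for the exact solution in the form $f(t,y,y/\e)$ and solve for $f(t,y,\theta)$. The gradient is then replaced by
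\[
D=\nabla_y+\e^{-1}\nabla_\theta .
\]
This is the singular system approach of nonlinear geometric optics \cite{JMR}. The lifted problem is not elliptic in $(y,\theta)$. Its interface, however, is $\T^d\times\Gamma$, so \emph{all the derivatives $\p_y$ are tangential}, and they commute with $D$. Translations by periods play a similar role in linear periodic homogenization; see \cite{AKS}. We then follow the three-step plan of \cite{LZ}.

\medskip
\noindent\textbf{Step I. Tangential estimates.}
We estimate $y$-derivatives of the velocity gradient in $L^2$. One derivative $t\p_t$ is included, which takes care of the initial layer.

\medskip
\noindent\textbf{Step II. The Lipschitz estimate at fixed time.}
We unfold the solution onto a single cell, as in \cite{CDG}. There the traction is the good unknown, and it gives piecewise $W^{1,4}$ regularity of the velocity gradient. No $y$-derivative is lost in this step.

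\medskip
\noindent\textbf{Step III. Integration in time.}
The resulting bound behaves like $t^{-7/8}$. It is integrable, and a contraction argument closes. The same proof applies to $\e=0$ and solves \eqref{TS}.

\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{proofs} carries out the three steps and then proves Theorem \ref{main} and Corollary \ref{closure}. Appendix \ref{appA} contains the properties of the function spaces, and Appendix \ref{appB} contains a stability estimate.

\medskip
\noindent\textbf{Notation.}
We write $(\nabla u)_{ij}=\p_ju_i$, take divergences of matrices row by row, and put $\cof F=(\det F)F^{-T}$. We abbreviate $L^p(0,T;E)$ to $L^p_TE$ and $H^k(\T^d_y;L^2(\T^d_\theta))$ to $H^k_yL^2_\theta$. The symbol $\iint$ denotes the integral over $(y,\theta)\in\T^d\times\T^d$. A property holds \emph{on each phase} if it holds separately on $\T^d\times\overline{Y_+}$ and on $\T^d\times\overline{Y_-}$. Constants $C$ may depend on the laws and the data. They never depend on $\e$ or on $T\le1$.

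\section{Proofs}\label{proofs}

We begin with the Lagrangian form of the equations and the function spaces. For $0\le\e\le\e_0$, with $\e_0$ small, define on $\T^d\times\T^d$
\begin{align*}
F_{0,\e}&=\nabla X_0+\nabla_\theta W_0+\e\nabla_yW_0,&
m_\e&=\rho_{0,\pm}(X_0+\e W_0)\det F_{0,\e}\quad(\theta\in Y_\pm),\\
v_{0,\e}&=u_0(X_0+\e W_0),&
V_{0,\e}&=\nabla u_0(X_0+\e W_0)\,F_{0,\e}.
\end{align*}
These functions are smooth on each phase, jointly with $\e$. The functions $m_\e$ and $\det F_{0,\e}$ have positive lower bounds. For $1/\e\in\mathbb N$ we write $f^\sharp(y)=f(y,y/\e)$.

For $m>0$, $\det F>0$, a matrix $V$ and $L=VF^{-1}$, set
\begin{align*}
\cA_\pm(m,F)V&=\Bigl(\mu_\pm(L+L^T)+\lambda_\pm(\tr L)I+c\bigl((\tr L)I-L^T\bigr)\Bigr)\cof F,\\
\Pi_\pm(m,F)&=P_\pm\cof F,
\end{align*}
where the laws are evaluated at $m/\det F$ and $c>0$ is a constant. We write $\cA(F)$ and $\Pi(F)$ when the phase and the value of $m$ are clear. The linear map $\cA(F)$ is symmetric. Split $L$ into its trace part, its symmetric trace-free part $L_s$ and its antisymmetric part $L_a$. Then
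\[
\frac{\cA(F)V:V}{\det F}=(2\mu-c)|L_s|^2+c|L_a|^2+\Bigl(\frac{2\mu+d\lambda}{d}+c\,\frac{d-1}{d}\Bigr)(\tr L)^2 .
\]
So $\cA$ is uniformly positive definite on any given compact set of values $(m,F)$, provided that $c$ is small.

The term containing $c$ does not change the equations. Indeed, if $V=\p_tF$, then
\begin{equation}\label{null}
\cA(F)V-\Pi(F)=\sigma\cof F+c\,\p_t\cof F .
\end{equation}
We recall that $\dv\cof\nabla X=0$ for Lipschitz maps $X$. If $F=\nabla X+\nabla_\theta W$ with $W$ periodic and Lipschitz in $\theta$, then
\begin{equation}\label{minors}
\dv_\theta\cof F=0,\qquad\av{\cof F}=\cof\nabla X,\qquad\av{\det F}=\det\nabla X .
\end{equation}
Hence $\sigma\cof F$ may be replaced by \eqref{null} in \eqref{TS}.

Likewise, let $\nabla u\in L^1_TL^\infty$, let $X$ be the flow of $u$ starting from $X_0^\e$, and put $v=u\circ X$ and $F=\nabla X$. The usual change of variables turns \eqref{NS}, \eqref{data} into $\chi\circ X=1_+^\sharp$, $\rho\circ X=m_\e^\sharp/\det F$ and
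\begin{equation}\label{Lag}
m_\e^\sharp\,\p_tv=\dv\bigl(\cA(F)\nabla v-\Pi(F)\bigr),\qquad
F=F_{0,\e}^\sharp+\int_0^t\nabla v\,ds,\qquad v(0)=v_{0,\e}^\sharp .
\end{equation}
Conversely, a solution of \eqref{Lag} with $\nabla v\in L^1_TL^\infty$, for which $X_0^\e+\int_0^tv$ is bi-Lipschitz, gives a solution of \eqref{NS}, \eqref{data}.

\medskip
\noindent\textbf{Function spaces.}
Fix concentric open balls $B\Subset B'$ in $\R^d$ that contain $[0,1]^d$ and whose boundaries are transversal to $\Gamma$. They exist by Sard's theorem. Let $\cY(B)$ be the space of functions on $B$ that belong to $W^{1,4}(B\cap Y_+)$ and to $W^{1,4}(B\cap Y_-)$, and define $\cY(B')$ in the same way. The sets $B\cap Y_\pm$ are Lipschitz and $4>d$, so $\cY(B)$ is a Banach algebra of bounded, piecewise continuous functions.

For $f$ on $\T^d\times\T^d$ define the unfolded function
\[
\cU f(x,\theta)=f(x+\e\theta,\theta),\qquad x\in\T^d,\ \theta\in\R^d .
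\]
It satisfies
\begin{equation}\label{unfold}
\p_x\cU f=\cU\p_yf,\qquad\nabla_\theta\cU f=\e\,\cU Df\quad(\e>0),\qquad
\cU f(x,\theta+k)=\cU f(x+\e k,\theta)\quad(k\in\mathbb Z^d).
\end{equation}
We work in the spaces
\[
\cH=H^4_yL^2_\theta,\qquad \cB=\{f:\ \cU f\in H^4(\T^d;\cY(B))\},\qquad\|f\|_\cB=\|\cU f\|_{H^4(\T^d;\cY(B))}.
\]
Finitely many integer translates of $B$ cover $B'$. By the last identity in \eqref{unfold}, we therefore have
\begin{equation}\label{cover}
\|\cU f\|_{L^2(\T^d;\cY(B'))}\le C\|\cU f\|_{L^2(\T^d;\cY(B))},\qquad
\|\cU f\|_{L^2(\T^d\times B')}\le C\|f\|_{L^2}\le C\|\cU f\|_{L^2(\T^d\times B)} .
\end{equation}

\begin{lemma}\label{spaces}
The following statements hold uniformly in $\e$.
\begin{enumerate}[(i)]
\item Functions in $\cB$ are continuous on each phase, and
\[
\|f\|_{\cH}+\|f\|_{L^\infty}\le C\|f\|_\cB,\qquad
\|fg\|_\cB\le C\|f\|_\cB\|g\|_\cB,\qquad\|fg\|_\cH\le C\|f\|_\cB\|g\|_\cH .
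\]
The $\cB$-norm is bounded by the $C^5$-norms on the two phases.
\item There is $\delta>0$ such that every $F$ in the ball $\mathcal O=\{\|F-F_{0,\e}\|_\cB\le\delta\}$ satisfies $|FF_{0,\e}^{-1}-I|\le\frac12$ in operator norm. If $N_\pm(m,F)$ are smooth for $m>0$ and $\det F>0$, then $F\mapsto N_\pm(m_\e,F)$ is bounded and Lipschitz from $\mathcal O$ to $\cB$.
\item Let $1/\e\in\mathbb N$. The map $f\mapsto f^\sharp$ extends from smooth functions to a bounded map from $H^2_yL^2_\theta$ to $L^2(\T^d)$. It is given by the pointwise formula if $f$ is continuous on each phase. If $f$ and $Df$ belong to $H^2_yL^2_\theta$, then $\nabla f^\sharp=(Df)^\sharp$, and the same holds for divergences. Finally,
\begin{equation}\label{mean}
\|f^\sharp-\av f\|_{H^{-1}(\T^d)}\le C\e\|f\|_{H^3_yL^2_\theta}.
\end{equation}
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{appA}. We fix $c$ so that $\cA(F)$ is uniformly positive definite for $F\in\mathcal O$, and we put $\cA_0=\cA(F_{0,\e})$.

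To treat $\e>0$ and $\e=0$ together, we regard a velocity and its gradient as a pair. Define closed subspaces of $L^2\times L^2$ over $\T^d\times\T^d$ by
\begin{align*}
\cV_\e&=\{(z,Dz):\ z\in L^2,\ Dz\in L^2\}\qquad(\e>0),\\
\cV_0&=\{(z,\nabla z+\nabla_\theta w):\ z\in H^1(\T^d_y),\ w\in L^2_yH^1_\theta\}.
\end{align*}
The space $\cV_0$ is the usual space of two-scale limits \cite{Al}. All these spaces are invariant under translations in $y$, and $(v_{0,\e},V_{0,\e})\in\cV_\e$.

\subsection{Step I. Time-weighted tangential estimates}

Let $0<T\le1$. For a function $G$ on $(0,T]$ with values in a Banach space $E$, put
\[
[G]_E=\sup_{0<t\le T}\Bigl(\frac1t\int_0^t\|G(s)\|_E^2\,ds\Bigr)^{1/2}.
\]
Splitting $(0,t)$ into dyadic intervals, we find for $0\le\kappa<1$
\begin{equation}\label{dyadic}
\int_0^ts^{-\kappa}\|G\|_E\,ds\le C_\kappa t^{1-\kappa}[G]_E,\qquad
\int_0^ts^{-\kappa}\|G\|_E^2\,ds\le C_\kappa t^{1-\kappa}[G]_E^2 .
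\end{equation}
The fundamental theorem of calculus on $[t/2,t]$ gives
\begin{equation}\label{sup}
\sup_{0<t\le T}\|G(t)\|_E\le C\bigl([G]_E+[t\p_tG]_E\bigr).
\end{equation}
Consider the linear problem for $(z,Z)(t)\in\cV_\e$:
\begin{equation}\label{lin}
\iint m_\e\p_tz\cdot\phi+(\cA_0Z+G):\Phi=0\quad\text{for all }(\phi,\Phi)\in\cV_\e,\qquad z(0)=0 .
\end{equation}

\begin{proposition}[Tangential estimates]\label{stepI}
Let $0\le\e\le\e_0$. There is a linear map $G\mapsto(z,Z)$ such that \eqref{lin} holds for almost every $t\in(0,T)$ and
\[
[Z]_\cH+[t\p_tZ]_\cH+[t^{1/2}\p_tz]_\cH\le C\bigl([G]_\cH+[t\p_tG]_\cH\bigr).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: The resolvent problem.}
Complexify the spaces and let $\operatorname{Re}\zeta>0$. For $f,g\in L^2$, consider
\begin{equation}\label{res}
\iint(\zeta m_\e z-f)\cdot\bar\phi+(\cA_0Z+g):\bar\Phi=0\quad\text{for all }(\phi,\Phi)\in\cV_\e .
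\end{equation}
The tensor $\cA_0$ is symmetric and positive, and $|\zeta a+a'|\ge(|\zeta|a+a')/\sqrt2$ for $a,a'\ge0$. The Lax--Milgram lemma gives a unique solution $(z,Z)\in\cV_\e$, with
\[
|\zeta|^{1/2}\|z\|_{L^2}+\|Z\|_{L^2}\le C\bigl(\|g\|_{L^2}+|\zeta|^{-1/2}\|f\|_{L^2}\bigr).
\]
Now let $f=0$ and $g\in\cH$. We take difference quotients in $y$ and argue by induction on $|\beta|\le4$. The pair $\p_y^\beta(z,Z)$ belongs to $\cV_\e$ and solves \eqref{res}, with $f$ and $g$ replaced by
\[
-\zeta[\p_y^\beta,m_\e]z\qquad\text{and}\qquad\p_y^\beta g+[\p_y^\beta,\cA_0]Z .
\]
All $y$-derivatives of $m_\e$ and $\cA_0$ are bounded, and the commutators contain at most $|\beta|-1$ derivatives of $(z,Z)$. Therefore
\begin{equation}\label{resH}
|\zeta|^{1/2}\|z\|_\cH+\|Z\|_\cH\le C\|g\|_\cH .
\end{equation}
The solution depends holomorphically on $\zeta$.

\textbf{Step 2: The Laplace transform.}
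For $G\in L^2(0,\infty;\cH)$, let $(z,Z)=\mathcal SG$ be the function whose Laplace transform solves \eqref{res} with $f=0$ and $g=\hat G(\zeta)$. By \eqref{resH} and the Paley--Wiener theorem, $\mathcal S$ is well defined and causal: $\mathcal SG$ on $(0,t)$ depends only on $G$ on $(0,t)$. Apply Plancherel's theorem on the line $\operatorname{Re}\zeta=1/t$ to $G1_{(0,t)}$. This gives
\begin{equation}\label{causal}
\int_0^t\bigl(t^{-1}\|z\|_\cH^2+\|Z\|_\cH^2\bigr)\,ds\le C\int_0^t\|G\|_\cH^2\,ds\qquad\text{for all }t>0 .
\end{equation}

\textbf{Step 3: The derivative $t\p_t$.}
Let $M=[G]_\cH+[t\p_tG]_\cH$ be finite. Extend $G$ beyond $T$ by reflection and cut-off, so that $G$ and $t\p_tG$ lie in $L^2(0,\infty;\cH)$. By causality, the choice of extension does not matter. The Laplace transform of $t\p_tG$ is $-\p_\zeta(\zeta\hat G)$. We apply $-\p_\zeta\circ\zeta$ to \eqref{res}, and we use \eqref{res} once more to rewrite the extra term $-\zeta m_\e\hat z$. The result is
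\[
t\p_t(z,Z)=\mathcal S\bigl(t\p_tG+G+\cA_0Z\bigr).
\]
Two applications of \eqref{causal} now give $[Z]_\cH+[t\p_tZ]_\cH\le CM$ and
\[
\int_0^t\bigl(\|z\|_\cH^2+\|s\p_sz\|_\cH^2\bigr)\,ds\le Ct^2M^2\qquad(t\le T).
\]
A dyadic decomposition turns the last bound into $[t^{1/2}\p_tz]_\cH\le CM$. By \eqref{dyadic}, $\p_tz\in L^1_T\cH$. So $z$ is continuous up to $t=0$, and the bound on $\int_0^t\|z\|_\cH^2$ forces $z(0)=0$. The equation \eqref{lin} holds in the sense of distributions in time, and hence for almost every $t$.
\end{proof}

\subsection{Step II. The time-independent Lipschitz estimate}

We use the following interior form of the $W^{1,p}$ theory of Dong and Kim \cite{DK}, with $p=4$. It follows from their result on $\R^d$ by the usual cut-off argument. Let $A$ be a bounded, uniformly positive definite tensor on a ball $Q'$. Assume that $A$ is Lipschitz in $(\theta_1,\dots,\theta_{d-1})$, uniformly in $\theta_d$. If $w\in H^1(Q';\R^d)$ solves $\dv(A\nabla w+g)=f$, then for every ball $Q\Subset Q'$,
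\begin{equation}\label{DK}
\|\nabla w\|_{L^4(Q)}\le C\bigl(\|w\|_{L^2(Q')}+\|g\|_{L^4(Q')}+\|f\|_{L^4(Q')}\bigr).
\end{equation}
The constant depends only on the balls and on the stated bounds for $A$.

The next lemma is a transmission estimate of classical type; compare \cite{LN}. We prove it by the argument of \cite{LZ}, with \eqref{DK} in place of their estimate in $L^p$ for $p$ slightly above $2$.

\begin{lemma}[The traction as a good unknown]\label{cell}
Let $A$ be uniformly positive definite on $B'$ and Lipschitz on each of $B'\cap Y_\pm$. If $w\in H^1(B';\R^d)$ solves $\dv(A\nabla w+g)=f$, then
\[
\|\nabla w\|_{\cY(B)}\le C\bigl(\|\nabla w\|_{L^2(B')}+\|g\|_{\cY(B')}+\|f\|_{L^4(B')}\bigr),
\]
where $C$ depends only on the geometry and on the bounds for $A$.
\end{lemma}

\begin{proof}
We may assume that $w$ has mean zero. Denote the bracket on the right by $M$. Cover $\bar B$ by finitely many coordinate patches in $B'$ in which $\Gamma$ is either absent or equal to $\{\theta_d=0\}$. The change of coordinates preserves the form of the system and the hypotheses. We shrink the patches at each use of \eqref{DK}. A first use gives $\|\nabla w\|_{L^4}\le CM$.

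\emph{Tangential derivatives.} Let $j<d$, and let $\delta_h$ be the difference quotient in the direction $e_j$. We have $\delta_hf=\p_jf_h$, where $f_h$ is an average of translates of $f$. Hence
\[
\dv\bigl(A\nabla\delta_hw+(\delta_hA)\nabla w(\cdot+he_j)+\delta_hg-f_h\otimes e_j\bigr)=0 .
\]
The shifts do not cross the interface, so the last three terms are bounded in $L^4$ by $CM$. By \eqref{DK}, $\|\nabla\p_jw\|_{L^4}\le CM$.

\emph{The traction.} Put $\mathsf t=(A\nabla w+g)e_d$. We have just bounded $\p_j(A\nabla w+g)$ in $L^4$ for $j<d$. The equation reads
\[
\p_d\mathsf t=f-\sum_{j<d}\p_j\bigl((A\nabla w+g)e_j\bigr).
\]
Thus $\|\mathsf t\|_{W^{1,4}}\le CM$ on the whole patch, across the interface.

\emph{The normal derivative.} Define matrices $A_j$ by $A_j\xi=(A(\xi\otimes e_j))e_d$. The matrix $A_d$ is uniformly positive definite, and
\[
\p_dw=A_d^{-1}\Bigl(\mathsf t-ge_d-\sum_{j<d}A_j\p_jw\Bigr).
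\]
The right-hand side is bounded by $CM$ in $W^{1,4}$ on each side of the interface.
\end{proof}

\begin{proposition}[Uniform Lipschitz estimate at fixed time]\label{stepII}
Let $0\le\e\le\e_0$ and $G\in\cB$. Let $(z,Z)$ and $(z',Z')$ belong to $\cV_\e\cap(\cH\times\cH)$, and suppose that
\[
\iint m_\e z'\cdot\phi+(\cA_0Z+G):\Phi=0\quad\text{for all }(\phi,\Phi)\in\cV_\e .
\]
Then
\begin{equation}\label{static}
\|Z\|_\cB\le C\Bigl(\|Z\|_\cH+\|G\|_\cB+\e\,\|z'\|_\cH^{1/4}\bigl(\|z'\|_\cH+\|Z'\|_\cH\bigr)^{3/4}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
If $\e>0$, then $Z=Dz$ and $D\cdot(\cA_0Z+G)=m_\e z'$. By \eqref{unfold}, $\cU Z$ is a gradient in $\theta$ and
\begin{equation}\label{celleq}
\dv_\theta\,\cU(\cA_0Z+G)=\e\,\cU(m_\e z').
\end{equation}
If $\e=0$, then $Z=\nabla_\theta((\nabla z)\theta+w)$ is again a gradient in $\theta$. In this case \eqref{celleq} follows by testing with the pairs $(0,\nabla_\theta\psi)$.

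Apply $\p_x^\beta$ to \eqref{celleq}, with $|\beta|\le4$. For almost every $x$, the field $\p_x^\beta\cU Z(x,\cdot)$ is the gradient of a solution of the system in Lemma \ref{cell}, with
\[
A=\cU\cA_0,\qquad g=\p_x^\beta\cU G+[\p_x^\beta,\cU\cA_0]\,\cU Z,\qquad f=\e\,\p_x^\beta\cU(m_\e z').
\]
The $x$-derivatives of $\cU\cA_0$ and $\cU m_\e$ are piecewise Lipschitz in $\theta\in B'$, uniformly in $x$ and $\e$. We square the estimate of Lemma \ref{cell}, integrate in $x$ and use \eqref{cover}. Induction on $|\beta|$ gives
\[
\|Z\|_\cB\le C\bigl(\|Z\|_\cH+\|G\|_\cB+\e\|\cU z'\|_{H^4(\T^d;L^4(B'))}\bigr).
\]
For $d\le3$ we have $\|h\|_{L^4(B')}\le C\|h\|_{L^2(B')}^{1/4}\|h\|_{H^1(B')}^{3/4}$. Since $\nabla_\theta\cU z'=\e\,\cU Z'$, H\"older's inequality in $x$ and \eqref{cover} yield \eqref{static}.
\end{proof}

\subsection{Step III. The $L^1_t\mathrm{Lip}$ estimate and the nonlinear problem}

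Let $\cX$ and $\cM$ be the Banach spaces of functions on $(0,T]$ with norms
\[
\|G\|_\cX=[G]_\cH+[t\p_tG]_\cH+[t^{7/8}G]_\cB,\qquad
\|M\|_\cM=\|M\|_{L^\infty_T\cB}+[t\p_tM]_\cB .
\]
For the solution of \eqref{lin}, apply \eqref{static} with $(z',Z')=\p_t(z,Z)$. Since $t\le1$,
\[
t^{7/8}\|\p_tz\|_\cH^{1/4}\bigl(\|\p_tz\|_\cH+\|\p_tZ\|_\cH\bigr)^{3/4}\le t^{1/2}\|\p_tz\|_\cH+t\|\p_tZ\|_\cH .
\]
Together with Proposition \ref{stepI}, this gives
\begin{equation}\label{maxreg}
\|Z\|_\cX+[t^{1/2}\p_tz]_\cH\le C\|G\|_\cX .
\end{equation}

\begin{proposition}[The lifted problem]\label{stepIII}
There is $T\in(0,1]$ with the following property. For each $\e\in[0,\e_0]$ there is a pair $(v,V)$ with values in $\cV_\e$, with $v(0)=v_{0,\e}$, such that $F=F_{0,\e}+\int_0^tV\,ds$ stays in $\mathcal O$ and
\begin{equation}\label{lifted}
\iint m_\e\p_tv\cdot\phi+\bigl(\cA(F)V-\Pi(F)\bigr):\Phi=0\quad\text{for all }(\phi,\Phi)\in\cV_\e
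\end{equation}
for almost every $t\in(0,T)$. It satisfies $\|V\|_\cX+[t^{1/2}\p_tv]_\cH\le C$, and in particular
\begin{equation}\label{liftedLip}
\|(v,V)\|_{L^\infty_T\cH}+\int_0^T\bigl(\|V\|_\cB+t\|V\|_\cB^2\bigr)\,dt\le C .
\end{equation}
If $\e=0$, then also $V\in L^\infty_T\cB$.
\end{proposition}

\begin{proof}
By Lemma \ref{spaces}, \eqref{dyadic} and \eqref{sup},
\begin{equation}\label{products}
\|M\|_\cX\le C\|M\|_\cM,\qquad\|MV\|_\cX\le C\|M\|_\cM\|V\|_\cX,\qquad
\Bigl\|\int_0^tV\,ds\Bigr\|_\cM\le CT^{1/8}\|V\|_\cX .
\end{equation}
In the second inequality, the term $(t\p_tM)V$ is estimated by $[t\p_tM]_\cB\|V\|_{L^\infty_T\cH}$.

Let $\|V\|_\cX\le R$ and $F=F_{0,\e}+\int_0^tV\,ds$. If $T^{1/8}R$ is small, then $F(t)\in\mathcal O$ and $\|F-F_{0,\e}\|_\cM\le1$. Let $\tilde V,\tilde F$ be a second such pair, and let $N$ be $\cA$ or $\Pi$. We have
\[
\p_t\bigl(N(F)-N(\tilde F)\bigr)=\bigl(N'(F)-N'(\tilde F)\bigr)V+N'(\tilde F)(V-\tilde V).
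\]
Lemma \ref{spaces}(ii), applied to $N$ and $N'$, therefore gives
\begin{equation}\label{comp}
\|N(F)-N(\tilde F)\|_\cM\le C\|F-\tilde F\|_\cM\le CT^{1/8}\|V-\tilde V\|_\cX .
\end{equation}
Define
\[
G(V)=\bigl(\cA(F)-\cA_0\bigr)V+\cA_0V_{0,\e}-\Pi(F).
\]
By \eqref{products} and \eqref{comp},
\[
\|G(V)\|_\cX\le C+CT^{1/8}R(1+R),\qquad
\|G(V)-G(\tilde V)\|_\cX\le CT^{1/8}(1+R)\|V-\tilde V\|_\cX .
\]
Let $(z,Z)$ solve \eqref{lin} with $G=G(V)$. By \eqref{maxreg}, we can choose first $R$ and then $T$, independently of $\e$, so that $V\mapsto V_{0,\e}+Z$ is a contraction of the ball of radius $R$ in $\cX$. At the fixed point,
\[
\cA_0Z+G(V)=\cA(F)V-\Pi(F).
\]
So $v=v_{0,\e}+z$ solves \eqref{lifted}. The bound \eqref{liftedLip} follows from \eqref{sup} and from \eqref{dyadic} with $\kappa=\frac12,\frac34,\frac78$.

If $\e=0$, the last term in \eqref{static} vanishes. For almost every $t$ we obtain
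\[
\|V(t)\|_\cB\le C(1+R)+CT^{1/8}R\,\|V(t)\|_\cB .
\]
The last term is finite, and it can be absorbed after decreasing $T$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We use the following stability estimate for \eqref{Lag}, which is proved in Appendix \ref{appB}.

\begin{lemma}\label{stab}
Let $v\in L^\infty_TL^2\cap L^2_TH^1$ and $F$ solve \eqref{Lag}. Let $\tilde v\in L^2_TH^1$ and $\tilde V\in L^2_TL^2$, and put $\tilde F=F_{0,\e}^\sharp+\int_0^t\tilde V\,ds$. Assume that $F$ and $\tilde F$ take values in a compact subset $K$ of $\{\det>0\}$ on which $\cA$ is uniformly positive definite. Assume also that
\[
\Lambda=\int_0^Tt\|\tilde V\|_{L^\infty}^2\,dt<\infty,\qquad
f=m_\e^\sharp\p_t\tilde v-\dv\bigl(\cA(\tilde F)\tilde V-\Pi(\tilde F)\bigr)\in L^2_TH^{-1}.
\]
Then
\[
\|v-\tilde v\|_{L^\infty_TL^2}+\|\nabla v-\tilde V\|_{L^2_TL^2}\le C_{K,\Lambda}\bigl(\|(v-\tilde v)(0)\|_{L^2}+\|f\|_{L^2_TH^{-1}}+\|\nabla\tilde v-\tilde V\|_{L^2_TL^2}\bigr).
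\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: The microscopic solution.}
Let $1/\e\in\mathbb N$, and let $(v_\e,V_\e,F_\e)$ be given by Proposition \ref{stepIII}. For almost every $t$ we have
\[
m_\e\p_tv_\e=D\cdot\bigl(\cA(F_\e)V_\e-\Pi(F_\e)\bigr),
\]
where the left-hand side lies in $\cH$ and the bracket lies in $\cB$. By Lemma \ref{spaces}(iii), $v^\e=v_\e^\sharp$ and $F^\e=F_\e^\sharp$ solve \eqref{Lag}, and $\nabla v^\e=V_\e^\sharp$.

Put $X^\e=X_0^\e+\int_0^tv^\e\,ds$, so that $\nabla X^\e=F^\e$. Since $F_\e(t)\in\mathcal O$, the gradient of $X^\e(t)\circ(X_0^\e)^{-1}$ is within $\frac12$ of the identity. Hence $X^\e(t)$ is a bi-Lipschitz homeomorphism of $\T^d$, uniformly in $t$ and $\e$. Returning to Eulerian coordinates, we obtain a solution of \eqref{NS}, \eqref{data} with
\[
\rho^\e\circ X^\e=m_\e^\sharp/\det F^\e,\qquad(\nabla u^\e)\circ X^\e=V_\e^\sharp(F^\e)^{-1}.
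\]
The density bounds follow, and \eqref{Lip} follows from \eqref{liftedLip}.

Any other solution in the class of (i) gives a solution of \eqref{Lag} whose deformation gradient stays in a compact subset of $\{\det>0\}$. Both solutions satisfy \eqref{Lag} for every value of $c$. We take $c$ small and apply Lemma \ref{stab} with $\tilde v=v^\e$ and $\tilde V=\nabla v^\e$. This proves uniqueness.

\textbf{Step 2: The two-scale solution.}
Let $(v,V,F)$ be given by Proposition \ref{stepIII} with $\e=0$. Write $V=\nabla v+\nabla_\theta w$ with $\av w=0$, and put
\[
X=X_0+\int_0^tv\,ds,\qquad W=W_0+\int_0^tw\,ds,\qquad\Sigma=\cA(F)V-\Pi(F)\in L^\infty_T\cB .
\]
Testing \eqref{lifted} with $(\phi(y),\nabla\phi)$ and with $(0,\nabla_\theta\psi)$ gives
\begin{equation}\label{limit}
\av{m_0}\p_tv=\dv_y\av\Sigma,\qquad\dv_\theta\Sigma=0 .
\end{equation}
By \eqref{null} and \eqref{minors}, this is \eqref{TS}. Uniqueness follows from the computation in Appendix \ref{appB}.

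We have $\nabla v=\av V\in L^\infty_TH^4$ and $\det\nabla X=\av J>0$. So $X(t)$ is a local diffeomorphism homotopic to the identity, and hence a diffeomorphism. The mass equations in \eqref{balance} express that
\[
(\alpha_\pm\rho_\pm)\circ X\,\det\nabla X=\av{1_\pm m_0}
\]
does not depend on time. Since $\dv_\theta(\sigma\cof F)=0$, we have $\av{(\sigma\cof F)(\nabla_\theta W)^T}=0$. Therefore
\[
\av{\sigma\cof F}(\nabla X)^T=\av{(\sigma\cof F)F^T}=\av{J\sigma},
\]
that is, $\av{\sigma\cof F}=(\bar\sigma\circ X)\cof\nabla X$. The first equation in \eqref{TS} is thus the Lagrangian form of the momentum equation in \eqref{balance}.

\textbf{Step 3: Time regularity of the corrector.}
By \eqref{limit}, $\p_tv\in L^\infty_TH^3$. For $t>0$ we may differentiate the cell equation in time, because $V\in\cX$. We get
\[
\dv_\theta\bigl(\cA(F)\nabla_\theta\p_tw+H\bigr)=0,\qquad
H=\cA(F)\nabla\p_tv+\bigl(\cA'(F)V\bigr)V-\Pi'(F)V .
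\]
Since $V\in L^\infty_T\cB$, the term $H$ is bounded in $L^\infty_TH^2_yL^2_\theta$. The $y$-derivatives of $\cA(F)$ of order at most two are bounded functions. Apply $\p_y^\beta$, test with $\p_y^\beta\p_tw$, and use induction on $|\beta|\le2$. With Poincar\'e's inequality in $\theta$, we obtain
\begin{equation}\label{corr}
\|\p_tw\|_{L^\infty_TH^2_yL^2_\theta}+\|(w,\nabla_\theta w)\|_{L^\infty_T\cH}\le C .
\end{equation}

\textbf{Step 4: The error estimate.}
We use the first-order two-scale expansion, as in \cite{BLP}. In Lemma \ref{stab}, take the solution $v^\e$ and
\[
\tilde v=v+\e w^\sharp,\qquad\tilde V=V^\sharp,\qquad\text{so that}\quad\tilde F=F^\sharp+\e(\nabla_yW_0)^\sharp .
\]
The function $\tilde V$ is bounded. For small $\e$, the values of $\tilde F$ lie in a fixed compact set on which $\cA$ is positive definite. By \eqref{corr} and Lemma \ref{spaces}(iii),
\[
\|(v^\e-\tilde v)(0)\|_{L^2}\le C\e,\qquad
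\|\nabla\tilde v-\tilde V\|_{L^\infty_TL^2}=\e\|(\nabla_yw)^\sharp\|_{L^\infty_TL^2}\le C\e .
\]
It remains to estimate the residual $f$. Since $m_\e-m_0$ and $\tilde F-F^\sharp$ are $O(\e)$ in $L^\infty$, the stress $\cA(\tilde F)\tilde V-\Pi(\tilde F)$ differs from $\Sigma^\sharp$ by $O(\e)$ in $L^\infty$. By \eqref{corr}, $m_\e^\sharp\p_t\tilde v$ differs from $m_0^\sharp\p_tv$ by $O(\e)$ in $L^\infty_TL^2$. The cell equation gives $\dv\Sigma^\sharp=(\dv_y\Sigma)^\sharp$. Hence
\[
\|f-r^\sharp\|_{L^\infty_TH^{-1}}\le C\e,\qquad\text{where}\quad r=m_0\p_tv-\dv_y\Sigma\in L^\infty_TH^3_yL^2_\theta .
\]
By \eqref{limit}, $\av r=0$. So \eqref{mean} gives $\|f\|_{L^\infty_TH^{-1}}\le C\e$, and Lemma \ref{stab} yields
\[
\|v^\e-v\|_{L^\infty_TL^2}+\|\nabla v^\e-V^\sharp\|_{L^2_TL^2}\le C\e .
\]
Integrating in time, we find
\begin{equation}\label{flows}
\|X^\e-X\|_{L^\infty_TL^2}+\|F^\e-F^\sharp\|_{L^\infty_TL^2}\le C\e .
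\end{equation}
The function $u$ is Lipschitz in $x$, and
\[
(u^\e-u)\circ X^\e=(v^\e-v)+(u\circ X-u\circ X^\e).
\]
This proves \eqref{rate}.

Finally, a change of variables gives
\[
\int\chi^\e_\pm\varphi\,dx=\int1_\pm^\sharp\det F^\e\,\varphi(X^\e)\,dy,\qquad
\int\chi^\e_\pm\rho^\e\varphi\,dx=\int(1_\pm m_\e)^\sharp\varphi(X^\e)\,dy .
\]
By \eqref{flows}, replacing $(F^\e,X^\e,m_\e)$ by $(F^\sharp,X,m_0)$ costs at most $C\e\|\varphi\|_{W^{1,\infty}}$. Applying \eqref{mean} to $1_\pm J$ and to $1_\pm m_0$, we obtain \eqref{weakrate}.
\end{proof}

\subsection{Proof of Corollary \ref{closure}}

Fix $(t,y)$, and evaluate all Eulerian quantities at $X(t,y)$. Consider the map
\[
\theta\mapsto\xi=(\nabla X)\theta+W(t,y,\theta).
\]
At $t=0$ it is a diffeomorphism of $\R^d$, by \eqref{det} and periodicity. It remains bi-Lipschitz because $F(t)\in\mathcal O$. It sends $\T^d$ onto the deformed cell $\R^d/(\nabla X)\mathbb Z^d$, and the mean over this cell is $\av{J\,\cdot}/\av J$. On the deformed cell,
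\begin{equation}\label{deformed}
\dv_\xi\sigma=0,\qquad L=\nabla u+\nabla_\xi\omega,\qquad\omega=\p_tW-(\nabla u)W .
\end{equation}
The function $\omega$ is periodic, so $L$ has mean $\nabla u$. The microscopic density $\varrho=m_0/J$ satisfies, at fixed $(y,\theta)$,
\begin{equation}\label{ode}
\p_t\varrho=-\varrho\tr L,\qquad\varrho|_{t=0}=\rho_{0,\pm}(X_0(y))\quad\text{on }Y_\pm .
\end{equation}
Since $\p_tJ=J\tr L$, differentiation of \eqref{averages} gives
\begin{equation}\label{alpha}
\p_t\alpha_++u\cdot\nabla\alpha_+=\frac{\av{1_+J(\tr L-\dv u)}}{\av J}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{closure}-1]
The data are invariant under translations in $\theta_i$ for $i\ne j$. By uniqueness, $W$ depends on $\theta$ only through $\theta_j$. Hence $F$ and $\nabla X$ differ only in the $j$-th column, and $(\cof F)e_j=(\cof\nabla X)e_j$ is a positive multiple of $n$ that does not depend on $\theta$.

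It follows that $L=\nabla u+a\otimes n$ for some vector $a=a(\theta_j)$. By the cell equation, the traction $\sigma n$ does not depend on $\theta$. On $Y_\pm$ it equals
\begin{equation}\label{traction}
\sigma n=\sigma_\pm(\varrho,\nabla u)n+\mu_\pm(\varrho)(I-n\otimes n)a+\nu_\pm(\varrho)(a\cdot n)n .
\end{equation}
Thus on each phase $a$, and with it $\tr L$, is a smooth function of $\varrho$ and of bounded quantities that depend only on $(t,y)$. By uniqueness for \eqref{ode}, $\varrho$ is independent of $\theta$ on each phase. So $\varrho=\rho_\pm$ on $Y_\pm$, and $a$ takes two values $a_\pm$.

Since $L$ has mean $\nabla u$, we can write $a_+=\alpha_-b$ and $a_-=-\alpha_+b$ for some vector $b$. Equating the two values of \eqref{traction} gives
\[
(\alpha_-\mu_++\alpha_+\mu_-)(I-n\otimes n)b+(\alpha_-\nu_++\alpha_+\nu_-)(b\cdot n)n
=-\jp\mu(Su)n-\bigl(\jp\lambda\dv u-\jp P\bigr)n .
\]
The solution is the vector $b$ of \eqref{qb}, and $b\cdot n=q$. Now \eqref{relax} follows from \eqref{alpha}. The formula \eqref{stress} follows from
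\[
\bar\sigma=\sum_\pm\alpha_\pm\sigma_\pm(\rho_\pm,\nabla u+a_\pm\otimes n).
\]
The equation \eqref{normal} follows from $\p_t(\nabla X)^{-T}=-(\nabla u)^T(\nabla X)^{-T}$.

Finally, \eqref{flows} gives $\|\rho^\e\circ X^\e-\varrho^\sharp\|_{L^\infty_TL^2}\le C\e$. Here $\varrho^\sharp=\sum_\pm1_\pm^\sharp\,\rho_\pm\circ X$, and the functions $\rho_\pm$ are Lipschitz in $x$. Another use of \eqref{flows} proves \eqref{density}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}-2]
Let $\mu_+=\mu_-=\mu$ be constant. Taking the divergence of the first equation in \eqref{deformed}, we get
\[
\Delta_\xi s=0,\qquad s=\nu_\pm(\varrho)\tr L-P_\pm(\varrho)\quad\text{on }Y_\pm .
\]
So $s$ is constant on the cell. As before, \eqref{ode} shows that $\varrho=\rho_\pm$ on $Y_\pm$. Hence $\tr L$ is constant on each phase. Its mean is $\dv u$, so its two values are $\dv u+\alpha_-q$ and $\dv u-\alpha_+q$ for some number $q$. Equating the two expressions for $s$ shows that $q$ is given by \eqref{qb}.

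Now \eqref{relax} follows from \eqref{alpha}. The mean of $\mu(L+L^T)$ is $\mu Su$, so averaging $\sigma$ gives \eqref{stress}. The proof of \eqref{density} is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}-3]
Choose positive constants $\rho_{0,\pm}$ with $\mu_+(\rho_{0,+})\ne\mu_-(\rho_{0,-})$. Let
\[
X_0=\mathrm{id},\qquad W_0=0,\qquad u_0=\sin(2\pi x_1)\,e_1,
\]
and take $Y_+=\{0<\theta_j<\frac12\}$, once with $j=1$ and once with $j=2$. In both cases the initial limit is $\alpha_\pm=\frac12$, $\rho_\pm=\rho_{0,\pm}$, $u=u_0$.

We have $\p_tv\in L^\infty_TH^3$, so the right-hand side of \eqref{relax} is continuous up to $t=0$. The two values of $\p_t\alpha_+$ at $(t,x)=(0,0)$ therefore differ by
\[
-\frac{2\pi\jp\mu}{\nu_++\nu_-}\ne0 .
\]
Hence the two volume fractions differ for all small $t>0$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{spaces}: Products and restrictions}\label{appA}

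For $d\le3$, the kernel of $(1-\Delta)^{-1}$ belongs to $L^2(\T^d)$. Hence, for every Banach space $E$,
\begin{equation}\label{Sob}
H^2(\T^d;E)\subset C(\T^d;E).
\end{equation}

\emph{Proof of (i).} The embeddings and the continuity follow from \eqref{Sob} and \eqref{cover}. The operator $\cU$ is multiplicative, and multiplication by an element of $\cY(B)$ is bounded on $\cY(B)$ and on $L^2(B)$. In each term of the Leibniz formula for $\p_x^\beta(\cU f\,\cU g)$ with $|\beta|\le4$, one factor carries at most two derivatives. By \eqref{Sob}, this factor is bounded in $x$, while the other one is square integrable in $x$. This gives both product estimates. The last assertion follows from $\nabla_\theta\cU f=\cU(\nabla_\theta f+\e\nabla_yf)$ on each phase.

\emph{Proof of (ii).} The existence of $\delta$ follows from (i). For $F\in\mathcal O$, the values of $(m_\e,F)$ lie in a fixed compact set. By the chain rule in $\theta$ and \eqref{Sob}, each derivative of $N_\pm$, evaluated at $\cU(m_\e,F)$, is bounded in $L^\infty(\T^d;\cY(B))$. In each term of the chain rule for $\p_x^\beta$ with $|\beta|\le4$, at most one factor carries more than two derivatives. So $N(F)$ is bounded in $\cB$. The Lipschitz bound follows from (i) and the identity
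\[
N(F)-N(\tilde F)=\int_0^1N'\bigl(\tilde F+s(F-\tilde F)\bigr)\,ds\;(F-\tilde F).
\]

\emph{Proof of (iii).} For smooth $f$ and $k\in\mathbb Z^d$, we have $f^\sharp(\e k+\e\theta)=\cU f(\e k,\theta)$. Summing over the $\e^{-d}$ cells and using \eqref{Sob}, we get
\[
\|f^\sharp\|_{L^2(\T^d)}\le\sup_x\|\cU f(x,\cdot)\|_{L^2([0,1]^d)}\le C\|f\|_{H^2_yL^2_\theta}.
\]
Mollification in $(y,\theta)$ commutes with $D$, converges in $H^2_yL^2_\theta$, and converges pointwise at points of continuity. This gives the extension, the pointwise formula and the rule for derivatives.

For \eqref{mean}, let $\Xi=\nabla_\theta\Delta_\theta^{-1}(f-\av f)$, so that $\|\Xi\|_{H^3_yL^2_\theta}\le C\|f\|_{H^3_yL^2_\theta}$. Then
\[
f^\sharp-\av f=\e\dv(\Xi^\sharp)-\e(\dv_y\Xi)^\sharp ,
\]
and both $\Xi^\sharp$ and $(\dv_y\Xi)^\sharp$ are bounded in $L^2$ by $C\|f\|_{H^3_yL^2_\theta}$. \qed

\section{Proof of Lemma \ref{stab}: The stability estimate}\label{appB}

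Put $m=m_\e^\sharp$, $e=v-\tilde v$ and $h=\nabla\tilde v-\tilde V$. Then $\nabla v-\tilde V=\nabla e+h$, and
\begin{equation}\label{dF}
\|(F-\tilde F)(t)\|_{L^2}^2\le2t\int_0^t\bigl(\|\nabla e\|_{L^2}^2+\|h\|_{L^2}^2\bigr)\,ds .
\end{equation}
We have $e\in L^2_TH^1$ and $m\p_te\in L^2_TH^{-1}$. The Lions--Magenes lemma, with pivot space $L^2(m\,dy)$, allows us to test the difference of the two equations with $e$:
\begin{multline*}
\frac12\frac d{dt}\int m|e|^2\,dy+\int\cA(F)\nabla e:\nabla e\,dy\\
=-\int\Bigl(\cA(F)h+\bigl(\cA(F)-\cA(\tilde F)\bigr)\tilde V-\Pi(F)+\Pi(\tilde F)\Bigr):\nabla e\,dy-(f,e)_{H^{-1},H^1}.
\end{multline*}
The maps $\cA$ and $\Pi$ are Lipschitz on $K$. Let $c_1>0$ be an ellipticity constant of $\cA$ on $K$, and put
\[
\mathcal E(t)=\int m|e(t)|^2\,dy+c_1\int_0^t\|\nabla e\|_{L^2}^2\,ds .
\]
Young's inequality and \eqref{dF} give
\[
\mathcal E'\le C\bigl(1+t\|\tilde V\|_{L^\infty}^2\bigr)\bigl(\mathcal E+\|h\|_{L^2_TL^2}^2\bigr)+C\bigl(\|h\|_{L^2}^2+\|f\|_{H^{-1}}^2\bigr).
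\]
Gronwall's inequality proves the lemma.

The same computation gives uniqueness for \eqref{TS}. Take two solutions in the class of Theorem \ref{main}(ii), and choose $c$ so that $\cA$ is positive definite on the range of both. Each solution satisfies \eqref{lifted} with $\e=0$. Test the difference with $(v-\tilde v,V-\tilde V)\in\cV_0$. We obtain the inequality above with $f=h=0$, with $\nabla e$ replaced by $V-\tilde V$, and with integrals over $(y,\theta)$. Hence $v=\tilde v$ and $V=\tilde V$. \qed

\end{document}
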